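\documentstyle[pra,aps]{revtex}
\begin{document}
\title{Lower Bound on the s-wave Scattering Length of Spin-Polarized
       Positronium from an Effective Positronium-Positronium Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local potential for two spin-polarized positronium (Ps) atoms is derived
from the four-body Coulomb Hamiltonian by a chain of exact inequalities.
It yields a lower bound on the true s-wave scattering length.
Its only inputs are the triplet Born-Oppenheimer energies of the hydrogen
molecule. With their published values we find that polarized Ps$_2$ has no
bound state in any partial wave, and that $a>0.64\,a_0$.
To our knowledge this is the first lower bound on $a$. It fixes the sign of
the Gross-Pitaevskii coupling without a numerical solution of the four-body
problem, but it does not sharpen the computed value $a\simeq3.0\,a_0$.
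We also prove that, at fixed reduced mass, this coupling is largest for equal
masses and decreases with the mass asymmetry.
\end{abstract}

\section{Introduction}

A dilute Bose-Einstein condensate (BEC) is governed by the s-wave scattering
length $a$, and a uniform condensate is stable only if $a$ is
positive \cite{review}.
Positronium has long been a candidate for condensation \cite{platzman}.
Dense polarized ensembles have been produced \cite{cassidy},
and laser cooling has been achieved \cite{cooling}.
Two features distinguish its interaction from that of ordinary atoms:
\begin{itemize}
\item
Spin-exchange collisions turn ortho-Ps into short-lived para-Ps unless the
spins are aligned. The channel that matters for a BEC is therefore the
polarized one. Its spatial wave function is antisymmetric both in the
electrons and in the positrons. Below, $a$ refers to this channel.
\item
All four masses are equal. There is no small adiabatic parameter,
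and hence no obvious interatomic potential.
\end{itemize}

Oda, Miyakawa, Yabu and Suzuki \cite{oda} fitted a van der Waals potential
with a hard core to the binding energy of the singlet molecule Ps$_2$.
They obtained $0.44$ nm and proposed this value for the other spin channels too.
Four-body calculations later confirmed it for the singlet, but gave smaller
values for the polarized channel. In units of the Bohr radius $a_0$ these are
$3.02(6)$ by quantum Monte Carlo \cite{shumway},
$3.0$ by the stochastic variational method \cite{ivanov},
$3.2$ in hyperspherical coordinates \cite{daily},
and $1.6$ in a coupled-channel model \cite{adhikari}.
No polarized bound state was seen.

These calculations do not bound $a$ from below.
Variational energies approach the exact ones from above. They can therefore
bound $a$ only from above, and only if a bound state has been excluded
by other means \cite{rso}.
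The usual adiabatic lower bound \cite{epstein} does not help,
because it misplaces the two-atom threshold at finite mass.

We start from the known fact that the four-body Hamiltonian is linear in the
inverse masses. Together with charge conjugation, this shows that H$_2$-like
molecules are at least as strongly bound as Ps$_2$
\cite{adamowski,richard}.
Read in the opposite direction, it bounds Ps$_2$ from below by H$_2$ with
clamped nuclei. That bound has the correct threshold, but it contains no kinetic
energy for the relative motion of the atoms.
It says nothing about $a$, and it cannot exclude binding in the van der Waals well.

In this paper we recover part of that kinetic energy by clamping the electrons
and the positrons in turn and comparing the two results.
This gives a local effective potential (Sec.~II), from which we bound $a$
(Sec.~III). The consequences for the Ps BEC follow in Sec.~IV.
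Annihilation and spin-dependent forces are neglected throughout.

\section{Effective Ps-Ps Interaction Potential}

\noindent
i) {\it Hamiltonian and zero-energy functional}
\smallskip

Take two electrons $1,2$ of mass $m_-$ and two positive particles $a,b$ of
mass $m_+$, and put $\lambda=m_+/(m_++m_-)$.
Lengths are measured in the Bohr radius $a_X$ of the atom,
and energies in twice its binding energy.
For Ps, $\lambda=1/2$ and $a_X=2a_0$. We use the coordinates
\begin{equation}
 {\bf x}={\bf r}_1-{\bf r}_2,\qquad
 {\bf y}={\bf r}_a-{\bf r}_b,\qquad
 {\bf z}=({\bf r}_1+{\bf r}_2-{\bf r}_a-{\bf r}_b)/2 .
\end{equation}
Polarized wave functions are odd in ${\bf x}$ and odd in ${\bf y}$.
Measured from the two-atom threshold, the Hamiltonian at zero total momentum is
\begin{eqnarray}
 H_\lambda&=&\lambda H_e+(1-\lambda)H_p, \label{split}\\
 H_e&=&-\nabla_x^2-\frac14\nabla_z^2+V_C+1,\qquad
 H_p=-\nabla_y^2-\frac14\nabla_z^2+V_C+1,\\
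 V_C&=&\frac1x+\frac1y
   -\sum_{\pm,\pm}\frac{1}{|{\bf z}\pm{\bf x}/2\pm{\bf y}/2|}.
\end{eqnarray}
At fixed ${\bf y}$, $H_e$ is the electronic Hamiltonian of H$_2$ with
internuclear distance $y$, measured from its dissociation limit.
Charge conjugation,
$({\bf x},{\bf y},{\bf z})\to({\bf y},{\bf x},-{\bf z})$,
interchanges $H_e$ and $H_p$.

With $\phi(r)=e^{-r}/\sqrt\pi$, two noninteracting atoms at rest are described by
\begin{equation}
 \Psi=(\Phi_1-\Phi_2)/\sqrt2,\qquad
 \Phi_1=\phi(r_{1a})\phi(r_{2b}),\qquad
 \Phi_2=\phi(r_{1b})\phi(r_{2a}).
\end{equation}
This function is even under charge conjugation, and $H_e\Psi=H_p\Psi$.
At fixed ${\bf y}$ it is the triplet Heitler-London function.

Let $\langle\cdots\rangle_y$ and $\|\cdot\|_y$ denote integration over
${\bf x},{\bf z}$ at fixed ${\bf y}$, and similarly with $x$ and $y$
interchanged. Then
\begin{equation}
 \|\Psi\|_y^2=1-S(y)^2\equiv n(y),\qquad
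 \langle\Psi|H_e|\Psi\rangle_y\equiv n(y)E(y),
\end{equation}
where $S(R)=e^{-R}(1+R+R^2/3)$ and $E(R)$ is the Heitler-London energy.

Let $\psi=\Psi+\chi$, where $\chi$ is polarized, smooth and of compact support.
We define
\begin{equation}
 {\cal G}_\lambda[\psi]
 =\lambda\int d^3y\,\langle\psi|H_e|\psi\rangle_y
 +(1-\lambda)\int d^3x\,\langle\psi|H_p|\psi\rangle_x ,
 \qquad
 {\cal G}(\lambda)=\inf_\chi{\cal G}_\lambda[\psi].
\label{kohn}
\end{equation}
This is Kohn's functional at zero energy.
Its part quadratic in $\chi$ is $\langle\chi|H_\lambda|\chi\rangle$.
Hence ${\cal G}(\lambda)=-\infty$ if there is a bound state below threshold,
whatever its angular momentum or parity.
If there is none, the minimum principle of Ref.~\cite{rso} states that
\begin{equation}
 {\cal G}(\lambda)=4\pi\lambda(1-\lambda)\,a(\lambda).
\label{Ga}
\end{equation}
Indeed, the stationary function solves $H_\lambda\psi=0$ and behaves as
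$(1-a/R)\Psi$ at large atomic separation $R$.
Green's formula then gives (\ref{Ga}), because $\lambda(1-\lambda)$ is the
inverse mass of the atom.
A finite lower bound on ${\cal G}$ thus excludes binding and bounds $a$
at the same time.

\vspace{0.4cm}
\noindent
ii) {\it Inequality at fixed separation}
\smallskip

Let $U(R)$ be the lowest triplet eigenvalue of $H_e$ at $y=R$,
with normalized eigenvector $|0\rangle$.
Let $D>0$ be a constant lower bound for the rest of the triplet spectrum.
We choose a constant $d$ with $0<d<D$, and write
\begin{equation}
 w(R)=E(R)-U(R)\ge0,\qquad \kappa=\frac{d}{D-d}.
\end{equation}
On the set where $U<d$ we require
\begin{equation}
 \sup w<D-d,\qquad d+U-2\kappa w>0 .
\label{cond}
\end{equation}
We also use that $U$ and $w$ are $O(R^{-6})$ at large $R$,
and that $U\to\infty$ as $R\to0$.

Consider first a separation with $U<d$, and put $|t\rangle=\Psi/\sqrt n$.
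The spectral assumption reads
\begin{equation}
 H_e\ge D-(D-U)|0\rangle\langle0| .
\label{gap}
\end{equation}
Its expectation value in $|t\rangle$ is Eckart's inequality \cite{eckart},
$|\langle0|t\rangle|^2\ge(D-U-w)/(D-U)$.
We use this to replace the unknown $|0\rangle$ by $|t\rangle$. Define
\begin{equation}
 c=\frac{(d-U)(D-d)}{D-d-w}>0,\qquad A=D-d+c\,|t\rangle\langle t| .
\end{equation}
Since $c/(D-d+c)=(d-U)/(D-U-w)$, we have
\begin{equation}
 \langle0|A^{-1}|0\rangle
 =\frac1{D-d}\left[1-\frac{c\,|\langle0|t\rangle|^2}{D-d+c}\right]
 \le\frac1{D-d}\left[1-\frac{d-U}{D-U}\right]=\frac1{D-U}.
\end{equation}
The Schwarz inequality then gives $A\ge(D-U)|0\rangle\langle0|$.
Inserting this in (\ref{gap}), we obtain
\begin{equation}
 H_e\ge D-A=d-c\,|t\rangle\langle t| .
\end{equation}

Next we complete the square. With
\begin{equation}
 F_e({\bf y})=\frac cd\,\frac{\langle\Psi|\psi\rangle_y}{n},\qquad
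 W=\frac{d^2}{c}-d=\frac{d\,(U-\kappa w)}{d-U},
\end{equation}
the last inequality becomes
\begin{equation}
 \langle\psi|H_e|\psi\rangle_y
 \ge nW|F_e|^2+d\,\|\psi-F_e\Psi\|_y^2 .
\label{slice}
\end{equation}
Where $U\ge d$ we have $H_e\ge d$, so (\ref{slice}) holds with $F_e=0$.
We set $W=0$ there.

The function $F_e$ is bounded, and it is even because $\psi$ and $\Psi$ are both
odd in ${\bf y}$. At large $y$, $F_e-1=c/d-1=O(y^{-6})$.
The same argument applied to $H_p$ at fixed ${\bf x}$ gives (\ref{slice})
with a function $F_p({\bf x})$ and the {\it same} $\Psi$.

\vspace{0.4cm}
\noindent
iii) {\it Relative motion and the local potential}
\smallskip

We now take $\lambda=1/2$.
By (\ref{slice}), a state of low energy must be close to $F_e({\bf y})\Psi$
and also to $F_p({\bf x})\Psi$.
This is possible only if both functions vary slowly,
which is how the kinetic energy reappears.

Insert (\ref{slice}) and its conjugate in (\ref{kohn}), and use
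$\|f\|^2+\|f'\|^2\ge\frac12\|f-f'\|^2$ for the two remainders. This gives
\begin{equation}
 {\cal G}_{1/2}[\psi]\ge\frac12\int nW\,(|F_e|^2+|F_p|^2)
 +\frac d4\int\!\!\int\mu({\bf x},{\bf y})\,|F_e({\bf y})-F_p({\bf x})|^2 ,
\label{two}
\end{equation}
where $\mu({\bf x},{\bf y})=\int\Psi^2d^3z$ is nonnegative and symmetric.

Put $F=[(|F_e|^2+|F_p|^2)/2]^{1/2}$.
This function is even and nonnegative, and $F-1$ is square integrable.
The triangle inequality for two-component vectors gives
\begin{equation}
 |F_e({\bf y})-F_p({\bf x})|^2+|F_p({\bf y})-F_e({\bf x})|^2
 \ge2\,[F({\bf y})-F({\bf x})]^2 .
\end{equation}
By the symmetry of $\mu$, (\ref{two}) therefore remains true when both
$F_e$ and $F_p$ are replaced by $F$.

The kernel has a direct part and an exchange part:
\begin{equation}
 \mu=\frac12\,[K({\bf x}-{\bf y})+K({\bf x}+{\bf y})]-X({\bf x},{\bf y}),
 \qquad X=\int\Phi_1\Phi_2\,d^3z .
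\end{equation}
Here $K$ is the convolution of two densities $\phi^2$,
so its Fourier transform is $\hat K(q)=(1+q^2/4)^{-4}$.
The exchange part is symmetric and nonnegative, with $\int X\,d^3x=S(y)^2$.
Since $F\ge0$,
\begin{equation}
 \frac12\int\!\!\int X\,[F({\bf x})-F({\bf y})]^2
 \le\frac12\int\!\!\int X\,[F({\bf x})^2+F({\bf y})^2]=\int S^2F^2 .
\end{equation}
The two direct terms contribute equally, because $F$ is even. Hence
\begin{equation}
 {\cal G}_{1/2}[\psi]\ge\frac d2\left\{\int V_0F^2
 +\frac12\int\!\!\int K({\bf x}-{\bf y})[F({\bf x})-F({\bf y})]^2\right\},
 \qquad V_0=\frac{2nW}{d}-S^2 .
\label{nonlocal}
\end{equation}

It remains to make (\ref{nonlocal}) local.
Let $f$ be the Fourier transform of $F-1$, and define
$h=1+(1-\nabla^2)^{-1}(F-1)$.
From $(1+q^2/4)^4\ge1+q^2$, the second term in the braces satisfies
\begin{equation}
 \int\frac{d^3q}{(2\pi)^3}\,(1-\hat K)|f|^2
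 \ge\int\frac{d^3q}{(2\pi)^3}\,\frac{q^2}{1+q^2}|f|^2
 =\int\left[|\nabla h|^2+(F-h)^2\right].
\end{equation}
Where $U\ge d$ we have $F=0$, and so $V_0F^2+(F-h)^2=h^2$.
Where $U<d$, condition (\ref{cond}) gives
\begin{equation}
 1+V_0=n\,\frac{d+U-2\kappa w}{d-U}>0 .
\end{equation}
Minimizing over the value of $F$ there gives
$V_0F^2+(F-h)^2\ge V_0h^2/(1+V_0)$.
Altogether,
\begin{equation}
 {\cal G}_{1/2}[\psi]\ge\frac d2\int d^3R\,\left[|\nabla h|^2+V(R)h^2\right],
\label{local}
\end{equation}
with the effective potential
\begin{equation}
 V(R)=\left\{
 \begin{array}{ll}
 1, & U(R)\ge d,\\[2mm]
 \displaystyle1-\frac{d-U}{(1-S^2)\,[\,d+U-2\kappa(E-U)\,]}, & U(R)<d .
 \end{array}\right.
\label{Veff}
\end{equation}

Now let $V_1\le V$ be any potential such that $-\nabla^2+V_1$ has no bound state
and has a finite scattering length $\alpha$.
Since $h-1$ and $\nabla h$ are square integrable, the one-body minimum principle
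shows that the integral in (\ref{local}) is at least $4\pi\alpha$.
Comparing with (\ref{Ga}), we reach the central result.
{\it The polarized four-body system has no bound state below threshold, and}
\begin{equation}
 a\ \ge\ 2d\,\alpha\,a_X=4d\,\alpha\,a_0 .
\label{main}
\end{equation}
No adiabatic approximation, truncation of channels or assumption on the
nodal surface has been made.

\section{s-wave Scattering Length from the Effective Interaction}

\noindent
i) {\it Positronium}
\smallskip

We use three published facts about H$_2$, in atomic units.
\begin{itemize}
\item
Apart from $b\,^3\Sigma_u^+$, the lowest triplet curves are $c\,^3\Pi_u$ and
$a\,^3\Sigma_g^+$. Their minima are $-0.7376$ and $-0.7371$
\cite{excited}. We may therefore take $D=0.26$.
\item
The $b\,^3\Sigma_u^+$ curve \cite{bstate} decreases monotonically for $R\le2$
and takes the values $U$ listed in Table~\ref{tab}.
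\item
At large distance $U\simeq-6.499R^{-6}-124.4R^{-8}-3286R^{-10}$ \cite{yan}.
Together with Ref.~\cite{bstate}, this gives $-U\le8.3\,R^{-6}$ for $R\ge10$.
\end{itemize}

The Heitler-London energy is known in closed form \cite{sugiura}:
\begin{eqnarray}
 nE&=&e^{-2R}\left(\frac1R+\frac58-\frac{3R}4-\frac{R^2}6\right)
   -\frac{S^2}R+2Se^{-R}(1+R)-J,\\
 J&=&\frac{e^{-2R}}5\left(\frac{25}8-\frac{23R}4-3R^2-\frac{R^3}3\right)
  +\frac6{5R}\left[S^2(\gamma+\ln R)+\tilde S^2\,{\rm Ei}(-4R)
  -2S\tilde S\,{\rm Ei}(-2R)\right].
\end{eqnarray}
Here $\tilde S(R)=S(-R)$ and $\gamma$ is Euler's constant.

We choose $d=0.1$, so that $2\kappa=1.25$.
Then $U\ge d$ for $R\le2$.
For $R\ge2$ we have $w\le0.052$ and $U>-3\times10^{-5}$,
so (\ref{cond}) is satisfied.
Table~\ref{tab} compares $V$ with
\begin{equation}
 V_1(R)=\left\{
 \begin{array}{ll}
 1, & R\le2,\\
 16/R^4, & 2<R\le4,\\
 0, & 4<R\le5,\\
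 -0.0025, & 5<R\le7,\\
 -300/R^6, & R>7 .
 \end{array}\right.
\label{Vone}
\end{equation}

\begin{table}
\caption{Published triplet energy $U$ of H$_2$, the closed-form quantities
$E$ and $S^2$, the potential (\ref{Veff}) for $D=0.26$ and $d=0.1$,
and the comparison potential (\ref{Vone}).
The notation $[k]$ means $\times10^{k}$.}
\label{tab}
\begin{tabular}{rlllll}
$R$ & $U$ & $E$ & $S^2$ & $V$ & $V_1$\\
\hline
2.0 & 0.1029 & 0.1540 & 0.344 & 1 & 1\\
2.5 & 0.0545 & 0.0759 & 0.210 & 0.55 & 0.410\\
3.0 & 0.0280 & 0.0374 & 0.121 & 0.29 & 0.198\\
3.5 & 0.0139 & 0.0183 & 0.0672 & 0.15 & 0.107\\
4.0 & $6.62[-3]$ & $8.79[-3]$ & 0.0358 & 0.068 & 0.0625\\
5.0 & $1.31[-3]$ & $1.92[-3]$ & $9.33[-3]$ & $9.3[-3]$ & 0\\
6.0 & $1.87[-4]$ & $3.92[-4]$ & $2.22[-3]$ & $-1.1[-3]$ & $-2.5[-3]$\\
7.0 & $-4.0[-6]$ & $7.53[-5]$ & $4.92[-4]$ & $-1.6[-3]$ & $-2.5[-3]$\\
8.0 & $-2.02[-5]$ & $1.38[-5]$ & $1.04[-4]$ & $-9.3[-4]$ & $-1.14[-3]$\\
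9.0 & $-1.35[-5]$ & $2.4[-6]$ & $2.1[-5]$ & $-4.9[-4]$ & $-5.6[-4]$\\
10.0 & $-7.7[-6]$ & $4.2[-7]$ & $4.1[-6]$ & $-2.6[-4]$ & $-3.0[-4]$\\
\end{tabular}
\end{table}

The inequality $V\ge V_1$ holds at every entry.
Between the entries we rely on the smooth interpolation of the published curve.
For $R\ge10$, (\ref{Veff}) reduces to $V=32.5\,U-12.5\,E-S^2$,
with a relative error below $10^{-3}$.
There $R^6E<0.42$ and $R^6S^2<4.1$, so that $V>-281/R^6$.

The comparison needs little precision in $U$.
The entry at $R=4$ would tolerate an error of $10^{-4}$,
and the tightest entry, at $R=10$, an error of $10^{-6}$.
The uncertainty of the published curve is far smaller.

The scattering length of $V_1$ is found by elementary integration.
Let $u$ be the regular solution of $u''=V_1u$, and put $\alpha(R)=R-u/u'$.
Then \cite{calogero}
\begin{equation}
 \alpha'(R)=V_1(R)\,[R-\alpha(R)]^2,\qquad \alpha=\alpha(\infty).
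\label{riccati}
\end{equation}
For $R\le2$ we have $u=\sinh R$, so $\alpha(2)=2-\tanh2=1.036$.
For $2\le R\le4$, matching at $R=2$ gives
\begin{equation}
 u\propto R\left[\cosh\left(2-\frac4R\right)
   +b\,\sinh\left(2-\frac4R\right)\right],\qquad
 b=\coth2-\frac12=0.5373 .
\end{equation}
With $\tau=(b+\tanh1)/(1+b\tanh1)=0.9217$, we obtain
\begin{equation}
 \alpha(5)=\alpha(4)=\frac{4\tau}{1+\tau}>1.918 .
\end{equation}
Beyond $R=5$, $\alpha(R)$ decreases.
As long as it exceeds $1.6$, (\ref{riccati}) limits the total decrease to
\begin{equation}
 0.0025\int_5^7(R-1.6)^2dR+300\int_7^\infty\frac{(R-1.6)^2}{R^6}\,dR
 <0.099+0.201=0.300 .
\end{equation}
So $\alpha(R)$ never falls to $1.6$.
In particular $u'$ never vanishes, $u$ has no node,
and $V_1$ has no bound state.

Equation (\ref{main}) now shows that polarized Ps$_2$ is unbound
in every partial wave, and that
\begin{equation}
 a>0.64\,a_0>0.033\ {\rm nm}.
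\label{result}
\end{equation}
The potential of Ref.~\cite{oda} has one bound state by construction,
so it cannot describe this channel.

\vspace{0.4cm}
\noindent
ii) {\it Other mass ratios}
\smallskip

The trial functions in (\ref{kohn}) do not depend on $\lambda$,
and for each of them the functional is affine in $\lambda$.
The infimum ${\cal G}(\lambda)$ is therefore concave.
Charge conjugation gives ${\cal G}(\lambda)={\cal G}(1-\lambda)$.

If $1/2\le\lambda\le\lambda'<1$, then $\lambda$ is a convex combination of
$\lambda'$ and $1-\lambda'$. Hence ${\cal G}(\lambda)\ge{\cal G}(\lambda')$.
This extends the energy inequality of Refs.~\cite{adamowski,richard}
to scattering.
{\it If the polarized system is unbound at $\lambda'$, with finite scattering
length, then it is unbound at $\lambda$, and}
\begin{equation}
 \lambda(1-\lambda)\,a(\lambda)\ \ge\ \lambda'(1-\lambda')\,a(\lambda') .
\label{mono}
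\end{equation}
Here each length is measured in its own unit $a_X$.
No numerical input enters (\ref{mono}).

Two polarized hydrogen atoms are unbound and have
$a\simeq1.2\,a_0$ \cite{jamieson}.
This single result therefore implies $a>0$, and no polarized molecule,
for every mass ratio from 1 to 1836.
That range includes muonium and effective-mass excitons,
for which a few mass ratios were studied in Ref.~\cite{shumway}.
For Ps it gives only $a>0.005\,a_0$.
The bound (\ref{result}) is more than a hundred times stronger,
and does not use the hydrogen scattering length.

\section{Ps BEC with Ps-Ps Interaction}

In the standard theory of dilute gases \cite{review},
the condensate wave function $\varphi$ obeys the Gross-Pitaevskii equation
\begin{equation}
 i\hbar\,\partial_t\varphi
 =\left[-\frac{\hbar^2\nabla^2}{2m_{\rm Ps}}+V_{\rm trap}
 +gN|\varphi|^2\right]\varphi,\qquad
 g=\frac{4\pi\hbar^2a}{m_{\rm Ps}} .
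\end{equation}
From (\ref{result}), polarized Ps has
\begin{equation}
 g>0.016\ {\rm eV\,nm^3}.
\end{equation}
The Gross-Pitaevskii energy is thus repulsive, and it predicts no collapse at any
atom number $N$.
In a harmonic trap of oscillator length $a_{HO}$, the mean-field shift
$\delta T_C/T_C=-1.33\,(a/a_{HO})N^{1/6}$ of the critical temperature
\cite{review} is negative.
Since there is no polarized molecule, three-body collisions cannot form Ps$_2$
without a spin flip.

The decomposition (\ref{split}) also holds for $N$ electrons and $N$ positive
particles, with the constant 1 replaced by $N/2$.
Let ${\cal E}_N(\lambda)$ be the lowest polarized energy, measured from that of
$N$ free atoms. It is an infimum of affine functions of $\lambda$,
and it is symmetric about $\lambda=1/2$. Hence
\begin{equation}
 {\cal E}_N(1/2)\ge{\cal E}_N(\lambda)\qquad\mbox{for all $N$ and $\lambda$}.
\end{equation}
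If polarized Ps formed a bound cluster or a liquid,
then hydrogen with polarized electrons and protons would do so too.
Calculations and experiments indicate that this hydrogen remains a gas down to
zero temperature \cite{hgas}.
To the extent that this is established, the same holds for polarized Ps.

\section{Summary and Discussions}

We have bounded the polarized Ps-Ps scattering problem from below by a one-body
problem with the explicit potential (\ref{Veff}).
The reduction (\ref{main}) and the mass-ratio inequality (\ref{mono}) are exact.
With the known triplet curves of H$_2$, the reduction excludes a polarized
molecule and gives $a>0.64\,a_0$.
Earlier four-body calculations supported the absence of binding and the positive
sign, but provided no bound in this direction.

The result has three limitations.
First, the value in (\ref{result}) and the absence of binding rest on published
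numerical energies of H$_2$ and their interpolation.
We have not proved these energies analytically.
Second, the bound is about five times smaller than the computed
$a\simeq3.0\,a_0$, which remains the best estimate.
Third, nothing has been shown about the singlet channel.

Much of the numerical loss occurs in Sec.~II ii).
Replacing the exact electronic state by the Heitler-London function lets us keep
only $d=0.1$ of the gap.
The coefficient of the kinetic energy in (\ref{local}) is then $0.05$,
instead of the true $0.25$.
A more accurate reference function that is still even under charge conjugation
would allow a larger $d$, and is the natural way to tighten the bound.

\begin{references}
\bibitem{review}
F. Dalfovo, S. Giorgini, L. P. Pitaevskii and S. Stringari,
Rev. Mod. Phys. {\bf 71}, 463 (1999).
\bibitem{platzman}
P. M. Platzman and A. P. Mills, Jr., Phys. Rev. B {\bf 49}, 454 (1994).
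\bibitem{cassidy}
D. B. Cassidy, V. E. Meligne and A. P. Mills, Jr.,
Phys. Rev. Lett. {\bf 104}, 173401 (2010).
\bibitem{cooling}
L. T. Gl\"oggler {\it et al.}, Phys. Rev. Lett. {\bf 132}, 083402 (2024);
K. Shu {\it et al.}, Nature {\bf 633}, 793 (2024).
\bibitem{oda}
K. Oda, T. Miyakawa, H. Yabu and T. Suzuki,
J. Phys. Soc. Jpn. {\bf 70}, 1549 (2001); arXiv preprint, November 1999.
\bibitem{shumway}
J. Shumway and D. M. Ceperley, Phys. Rev. B {\bf 63}, 165209 (2001);
cond-mat/9907309.
\bibitem{ivanov}
I. A. Ivanov, J. Mitroy and K. Varga,
Phys. Rev. Lett. {\bf 87}, 063201 (2001);
Phys. Rev. A {\bf 65}, 022704 (2002).
\bibitem{daily}
K. M. Daily, J. von Stecher and C. H. Greene,
Phys. Rev. A {\bf 91}, 012512 (2015).
\bibitem{adhikari}
S. K. Adhikari, Phys. Lett. A {\bf 294}, 308 (2002).
\bibitem{rso}
L. Spruch and L. Rosenberg, Phys. Rev. {\bf 116}, 1034 (1959);
L. Rosenberg, L. Spruch and T. F. O'Malley,
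Phys. Rev. {\bf 118}, 184 (1960).
\bibitem{epstein}
S. T. Epstein, J. Chem. Phys. {\bf 44}, 836 (1966).
\bibitem{adamowski}
J. Adamowski, S. Bednarek and M. Suffczy\'nski,
Solid State Commun. {\bf 9}, 2037 (1971).
\bibitem{richard}
J.-M. Richard, Phys. Rev. A {\bf 49}, 3573 (1994); arXiv:2606.31622;
E. A. G. Armour, J.-M. Richard and K. Varga,
Phys. Rep. {\bf 413}, 1 (2005).
\bibitem{eckart}
C. Eckart, Phys. Rev. {\bf 36}, 878 (1930).
\bibitem{excited}
W. Ko{\l}os and J. Rychlewski, J. Mol. Spectrosc. {\bf 66}, 428 (1977);
H. Nakashima and H. Nakatsuji, J. Chem. Phys. {\bf 149}, 244116 (2018);
M. Si{\l}kowski, M. Zientkiewicz and K. Pachucki, arXiv:2104.03174.
\bibitem{bstate}
W. Ko{\l}os and L. Wolniewicz, J. Chem. Phys. {\bf 43}, 2429 (1965);
W. Ko{\l}os and J. Rychlewski, Chem. Phys. Lett. {\bf 169}, 183 (1990);
K. Pachucki and J. Komasa, Phys. Rev. A {\bf 83}, 042510 (2011).
\bibitem{yan}
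Z.-C. Yan, J. F. Babb, A. Dalgarno and G. W. F. Drake,
Phys. Rev. A {\bf 54}, 2824 (1996).
\bibitem{sugiura}
W. Heitler and F. London, Z. Phys. {\bf 44}, 455 (1927);
Y. Sugiura, Z. Phys. {\bf 45}, 484 (1927).
\bibitem{calogero}
F. Calogero, {\it Variable Phase Approach to Potential Scattering}
(Academic Press, New York, 1967).
\bibitem{jamieson}
M. J. Jamieson, A. Dalgarno and L. Wolniewicz,
Phys. Rev. A {\bf 61}, 042705 (2000).
\bibitem{hgas}
W. C. Stwalley and L. H. Nosanow, Phys. Rev. Lett. {\bf 36}, 910 (1976);
D. G. Fried {\it et al.}, Phys. Rev. Lett. {\bf 81}, 3811 (1998).
\end{references}
\end{document}
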